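\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Integral Harnack estimates without iterations]{Integral Harnack estimates for singular fractional diffusion without iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K67, 35B65, 35K92, 35R11.}
\keywords{Integral Harnack inequality, fractional $p$-Laplacian, nonlocal tail, extinction.}

\begin{document}

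\begin{abstract}
We give short proofs of the $L^r$-$L^\infty$, $L^1$-$L^1$ and $L^1$-$L^\infty$ estimates of Cassanello, Ciani and Iannizzotto for singular parabolic equations of fractional $p$-Laplacian type with measurable kernels. Three test functions lead to three ordinary differential inequalities. No iteration is performed, and the supercritical and subcritical ranges are treated at once. The two pointwise estimates are obtained in a stronger form than the original one. The $L^1$-$L^1$ estimate, as originally stated, lacks the tail of the positive part: we show by an explicit solution that this term is necessary, and we prove the corrected inequality.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

\subsection{Heuristics}
In a singular diffusion process, two points exchange mass at a rate proportional to the power $p-1<1$ of the difference of their densities. The exchange is sublinear, so a large mass can change only by a bounded factor in a unit of time. In particular, a solution which is about to become extinct must already be small. Integral Harnack estimates are the quantitative form of this principle.

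When the diffusion is nonlocal, distant regions take part in the balance. Large negative values act as a sink, and large positive values act as a source. We should therefore expect two inequalities: one for the loss of mass, involving the far values of $u_-$, and one for the gain of mass, involving those of $u_+$.

\subsection{Framing of the Topic and Main Results}
Let $\Omega\subset\R^N$ be open, $N\ge2$, $p\in(1,2)$, $s\in(0,1)$, and $J(z)=|z|^{p-2}z$. We study local weak solutions (Definition \ref{lws}) of
\begin{equation}\label{eq}
u_t+2\,{\rm P.V.}\int_{\R^N}J\big(u(x,t)-u(y,t)\big)K(x,y,t)\,dy=0\quad\text{in }\Omega_T=\Omega\times(0,T).
\end{equation}
The kernel is measurable and, for some $0<C_1\le C_2$, satisfies a.e.
\begin{itemize}[leftmargin=1.2cm]
\item[$(K_1)$] $K(x,y,t)=K(y,x,t)$;
\item[$(K_2)$] $C_1\le K(x,y,t)|x-y|^{N+ps}\le C_2$.
\end{itemize}
The {\em data} are $N,p,s,C_1,C_2$. Given a cylinder $B_{4\rho}(x_0)\times(0,t)\subset\Omega_T$, we set
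\[
\lambda_r=N(p-2)+rps,\qquad \nu=\Big(\frac{t}{\rho^{ps}}\Big)^{\frac1{2-p}},\qquad
P_\pm=\max\Big\{1,\,\frac1\nu\int_0^t\int_{B^c_{\rho/2}(x_0)}\frac{u_\pm^{p-1}(y,\tau)}{|y-x_0|^{N+ps}}\,dy\,d\tau\Big\},
\]
so that $\nu\rho^N=(t/\rho^{\lambda_1})^{1/(2-p)}$. The estimates of Cassanello, Ciani and Iannizzotto \cite{CCI} are written in terms of
\[
\widehat P_\pm=\max\Big\{1,\,\nu^{1-p}\sup_{0<\tau<t}\Big(\frac\rho2\Big)^{ps}\int_{B^c_{\rho/2}(x_0)}\frac{u_\pm^{p-1}(y,\tau)}{|y-x_0|^{N+ps}}\,dy\Big\},
\]
where the supremum is their ${\rm Tail}(u_\pm,x_0,\rho/2,0,t)^{p-1}$. Since $P_\pm\le2^{ps}\widehat P_\pm$, all the statements below also hold with $\widehat P_\pm$ in place of $P_\pm$.

We begin with the bound on the supremum. It contains \cite[Theorem 1.1]{CCI}, with no sign condition on $u$ and no restriction on $r$ other than $\lambda_r>0$.

\begin{theorem}\label{lr}
{\rm ($L^r$-$L^\infty$ estimate)} Let $\lambda_r>0$, let $u$ be a locally bounded solution of \eqref{eq}, and let $B_{4\rho}(x_0)\times(0,t)\subset\Omega_T$. Then, with $\gamma>0$ depending on the data and $r$,
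\[
\sup_{B_{\rho/2}(x_0)\times(t/2,t)}u\le\gamma\Big[\frac1{\rho^Nt}\int_0^t\int_{B_\rho(x_0)}u_+^r\,dx\,d\tau\Big]^{\frac{ps}{\lambda_r}}\Big(\frac t{\rho^{ps}}\Big)^{-\frac N{\lambda_r}}+\gamma\nu P_+.
\]
\end{theorem}

The next result bounds the loss and the gain of mass. It holds for all $1<p<2$, and the solution may be unbounded.

\begin{theorem}\label{l1}
{\rm ($L^1$-$L^1$ estimate)} Let $u$ solve \eqref{eq}, with $u\ge0$ in $B_{4\rho}(x_0)\times(0,t)\subset\Omega_T$. Then, with $\gamma>0$ depending on the data, for all $0<\tau_1\le\tau_2<t$
\begin{align}
\int_{B_\rho(x_0)}u(x,\tau_1)\,dx&\le\gamma\int_{B_{2\rho}(x_0)}u(x,\tau_2)\,dx+\gamma\nu\rho^NP_-,\label{loss}\\
\int_{B_\rho(x_0)}\big(u(x,\tau_2)-\gamma\nu P_+\big)_+\,dx&\le\int_{B_{2\rho}(x_0)}u(x,\tau_1)\,dx+\gamma\nu\rho^N.\label{gain}
\end{align}
In particular,
\begin{equation}\label{harnack}
\sup_{0<\tau<t}\int_{B_\rho(x_0)}u(x,\tau)\,dx\le\gamma\inf_{0<\tau<t}\int_{B_{2\rho}(x_0)}u(x,\tau)\,dx+\gamma\Big(\frac t{\rho^{\lambda_1}}\Big)^{\frac1{2-p}}(P_-+P_+).
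\end{equation}
\end{theorem}

In \cite[Theorem 1.2]{CCI}, inequality \eqref{harnack} is stated with $\widehat P_-+\widehat P_-^{(p-1)/(2-p)}$ in place of $P_-+P_+$. {\em That statement is false}, even for bounded and globally non-negative solutions (Remark \ref{example}). Its proof assumes that the supremum is attained before the infimum, and this is a real restriction. What is established there is an inequality for ordered times, which follows from \eqref{loss}.

On the other hand, \cite[Theorem 1.3]{CCI}, which was deduced from that statement, is true as it stands. Its last term can even be dropped.

\begin{theorem}\label{linf}
{\rm ($L^1$-$L^\infty$ estimate)} In the setting of Theorem \ref{l1}, assume also that $\lambda_1>0$ and that $u$ is locally bounded. Then, with $\gamma>0$ depending on the data,
\[
\sup_{B_{\rho/2}(x_0)\times(t/2,t)}u\le\gamma\Big[\inf_{0<\tau<t}\int_{B_{2\rho}(x_0)}u(x,\tau)\,dx\Big]^{\frac{ps}{\lambda_1}}t^{-\frac N{\lambda_1}}+\gamma\nu\Big(P_++P_-^{\frac{ps}{\lambda_1}}\Big).
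\]
\end{theorem}

The extinction rates of \cite[Theorem 1.6]{CCI} follow at once.

\begin{theorem}\label{dec}
{\rm (Decay rate)} Let $u$ solve \eqref{eq}, with $u\ge0$ in $\R^N\times(0,T)$ and $u(\cdot,T_*)=0$ in $\Omega$ for some $T_*\in(0,T)$. Let $B_{4\rho}(x_0)\subset\Omega$ and $0<t<T_*$. Then, with $\gamma>0$ depending on the data,
\[
\int_{B_\rho(x_0)}u(x,t)\,dx\le\gamma\Big(\frac{T_*-t}{\rho^{\lambda_1}}\Big)^{\frac1{2-p}}.
\]
If moreover $\lambda_1>0$ and $u$ is locally bounded, then, with $P_+$ computed on the interval $(t,T_*)$,
\[
\sup_{B_{\rho/2}(x_0)}u\Big(\cdot,\frac{t+T_*}2\Big)\le\gamma\Big(\frac{T_*-t}{\rho^{ps}}\Big)^{\frac1{2-p}}P_+.
\]
\end{theorem}

The two remaining results of \cite{CCI}, a backward $L^r$ bound and the finiteness of the extinction time for the Cauchy-Dirichlet problem, are independent of this chain of estimates. We do not revisit them.

\subsection{Novelty and Significance}
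For local equations, estimates of this type go back to Herrero and Pierre \cite{HP} and to DiBenedetto and Herrero \cite{DH}; see \cite{DGV} for a systematic account. The proofs in \cite{CCI} carry the classical scheme over to \eqref{eq}. The bound on the supremum takes two De Giorgi iterations, according as $p>2N/(N+2s)$ or not, and then an iteration on expanding cylinders. The bound on the mass takes a time-weighted energy estimate, a second testing of the equation, an interpolation of the flux, and an iteration on expanding balls.

That scheme was adapted to the fractional porous medium equation by Cassanello, De Filippis and Stanko \cite{CDS}. Savchenko, Skrypnik and Yevgenieva \cite{SSY} bound the supremum with $r=p-1$, again by iteration and interpolation. The closest later work is that of Shang and Zhang \cite{SZ}, who treat the wider class of doubly nonlinear equations with time-integrated tails. Up to the use of cubes, they have Theorem \ref{lr} for locally non-negative solutions and $r\ge1$, by a De Giorgi iteration in three cases. They also have \eqref{harnack} and \eqref{loss} \cite[Theorem 1.6, Remark 1.7]{SZ}, and a version of Theorem \ref{dec} without $P_+$. Thus the corrected form of the $L^1$-$L^1$ estimate is not new.

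Our main contribution is the proof. It uses no iteration, no distinction of cases in $p$ or $r$, and, for Theorem \ref{l1}, no estimate of a Gagliardo seminorm of $u$. Beyond basic real and functional analysis, it quotes only the fractional Sobolev inequality. We have not found \eqref{gain} or the example of Remark \ref{example} in the literature. Inequality \eqref{gain} is what yields the optimal first power of $P_+$ in Theorem \ref{linf}. Using \eqref{harnack} instead gives the larger term $P_+^{ps/\lambda_1}$ of \cite[Theorem 1.8]{SZ}.

\subsection{The Method}
We place the cutoff function {\em inside} the nonlinearity of the test function $\varphi$, rather than in front of it. In the proof of Theorem \ref{l1} we then discard every pair $(x,y)$ whose contribution to the diffusive term has the good sign. For the other pairs, the bad sign itself bounds the increments of $u$ and $\varphi$ by that of the cutoff, up to a tail. This gives a linear differential inequality in time. For Theorem \ref{lr} we select a single cylinder by means of a weighted supremum, and integrate a differential inequality in the truncation level.

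Several ingredients are borrowed. Truncation above a Lipschitz barrier is used for nonlocal equations by Caffarelli, Chan and Vasseur \cite{CCV}. Absorbing the tail in a time-dependent level is an idea of Kassmann and Weidner \cite{KW}; see also \cite{L}. The differential inequality in the level is that of Ladyzhenskaya and Ural'tseva \cite[Chapter 2, Lemma 5.1]{LU}, and Tilli \cite{T} used differential inequalities to avoid iterations in elliptic interior estimates. Weighted suprema are a standard device for interior bounds. A differential inequality for a weighted mass is the method of \cite{HP}, and testing with a negative power of $u+\nu$ comes from \cite{DH}.

\subsection{Structure of the paper}
Section \ref{sec2} contains the notion of solution, a normalization and a chain rule. Theorem \ref{lr} is proved in Section \ref{sec3}, Theorems \ref{l1} and \ref{linf} in Section \ref{sec4}, and Theorem \ref{dec} in Section \ref{sec5}. The chain rule is justified in Appendix \ref{app}.

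\subsection{Notation}
We write $B_\rho=B_\rho(0)$, $U^c=\R^N\setminus U$, $u_\pm=\max\{\pm u,0\}$, and $|U|$ for Lebesgue measure. Suprema and pointwise inequalities are meant up to null sets. Integrals in $x$ or $y$ with no domain are over $\R^N$. We omit the time variable when it is fixed. The constant $\gamma$ may change from line to line and depends only on the data, and also on $r$ in the proof of Theorem \ref{lr}.

\section{Preliminaries}\label{sec2}

Set
\[
[v]^p=\iint\frac{|v(x)-v(y)|^p}{|x-y|^{N+ps}}\,dx\,dy,\qquad
\E_\tau(u,v)=\iint J\big(u(x)-u(y)\big)\big(v(x)-v(y)\big)K(x,y,\tau)\,dx\,dy,
\]
and let $W^{s,p}_0(U)$ be the space of functions in $W^{s,p}(\R^N)$ that vanish in $U^c$. Our solutions are those of \cite[Definition 2.1]{CCI}.

\begin{definition}\label{lws}
A function $u:\R^N\times(0,T)\to\R$ of class $C(0,T,L^2_{\rm loc}(\Omega))\cap L^p_{\rm loc}(0,T,W^{s,p}_{\rm loc}(\Omega))$ is a solution of \eqref{eq} if, whenever $0<t_1<t_2<T$ and $\Omega'\Subset\Omega$,
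\[
\sup_{t_1<\tau<t_2}\int\frac{|u(x,\tau)|^{p-1}}{(1+|x|)^{N+ps}}\,dx<\infty
\]
and, for all $\varphi\in W^{1,2}_{\rm loc}(0,T,L^2(\Omega'))\cap L^p_{\rm loc}(0,T,W^{s,p}_0(\Omega'))$,
\[
\int_{\Omega'}u\varphi\,dx\Big|_{t_1}^{t_2}-\int_{t_1}^{t_2}\int_{\Omega'}u\varphi_\tau\,dx\,d\tau+\int_{t_1}^{t_2}\E_\tau(u,\varphi)\,d\tau=0.
\]
\end{definition}

Subtracting a constant from a solution gives a solution. By $(K_1)$,
\begin{equation}\label{sym}
\E_\tau(u,\varphi)=2\iint_{\{\varphi(x)>\varphi(y)\}}J\big(u(x)-u(y)\big)\big(\varphi(x)-\varphi(y)\big)K(x,y,\tau)\,dx\,dy.
\end{equation}

Put $\beta=ps/N\in(0,1)$. The Sobolev inequality \cite[Theorem 6.5]{DPV} states that $\|v\|_{L^{p/(1-\beta)}(\R^N)}\le\gamma[v]$ for all compactly supported $v\in W^{s,p}(\R^N)$. By H\"older's inequality, it implies
\begin{equation}\label{sob}
\int|v|^{p+2\beta}\,dx\le\gamma[v]^p\Big(\int v^2\,dx\Big)^\beta.
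\end{equation}

\smallskip\noindent{\bf Normalization.} It suffices to prove Theorems \ref{lr}--\ref{linf} on the intervals $(\eps,t-\eps)$ and let $\eps\to0$. So, after a translation in time, we may assume that the equation and the hypotheses hold on an open interval containing $[0,t]$. The function $\nu^{-1}u(x_0+\rho x,t\tau)$ solves \eqref{eq} with the kernel $\rho^{N+ps}K(x_0+\rho x,x_0+\rho y,t\tau)$. This change of variables preserves $C_1$, $C_2$, $P_\pm$ and the three statements. Hence, in the proofs of these theorems and in the rest of this section, we take
\[
x_0=0,\qquad\rho=t=\nu=1.
\]
Then
\[
P_\pm=\max\Big\{1,\int_0^1\Theta_\pm(\tau)\,d\tau\Big\},\qquad\text{where}\quad\Theta_\pm(\tau)=\int_{B_{1/2}^c}\frac{u_\pm^{p-1}(y,\tau)}{|y|^{N+ps}}\,dy,
\]
and the functions $\Theta_\pm$ are bounded near $[0,1]$.

The equation will be used only through the following standard fact, proved in Appendix \ref{app}.

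\begin{proposition}\label{chain}
{\rm (Chain rule)} Let $\phi:\R^N\times[0,1]\times\R\to\R$ vanish for $x\notin B_2$ and satisfy, for some $\Lambda>0$,
\begin{equation}\label{lip}
|\phi(x,\tau,z)-\phi(x',\tau',z')|\le\Lambda|z-z'|+\Lambda(1+|z|)\big(|x-x'|+|\tau-\tau'|\big).
\end{equation}
Given a solution $u$, set
\[
\varphi(x,\tau)=\phi(x,\tau,u(x,\tau)),\qquad\Phi(x,\tau,z)=\int_0^z\phi(x,\tau,z')\,dz',\qquad E(\tau)=\int_{B_2}\Phi(x,\tau,u(x,\tau))\,dx.
\]
Then $E$ is absolutely continuous in $[0,1]$, and for a.e.\ $\tau$
\[
E'(\tau)=\int_{B_2}\Phi_\tau(x,\tau,u(x,\tau))\,dx-\E_\tau(u,\varphi),
\]
where $\Phi_\tau$ is the derivative at fixed $(x,z)$.
\end{proposition}

\section{$L^r$-$L^\infty$ estimate}\label{sec3}

For $0<\delta\le1/2$ let $Q_\delta=B_{1-\delta}\times(\delta,1)$. Given $H\ge1$, define in $\R^N\times[0,1]$ the barrier
\[
\psi(x,\tau)=H\min\Big\{1,\,\frac4\delta\,{\rm dist}\big((x,\tau),Q_\delta\big)\Big\}+\frac{\gamma_1}{\delta^{N+ps}}\int_0^\tau\Theta_+(\sigma)\,d\sigma,\qquad\gamma_1=4^{N+ps+1}C_2,
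\]
and for $k\ge0$ set
\[
w_k=\big(\min\{u,H\}-\psi-k\big)_+,\qquad A_k=\big\{(x,\tau)\in\R^N\times(0,1):\,w_k(x,\tau)>0\big\}.
\]
Note that $w_k\le H$, $w_k(\cdot,0)=0$, and $A_k\subset Q_{3\delta/4}\cap\{u>k\}$.

\begin{lemma}\label{energy}
If $u\le H$ in $Q_{\delta/2}$, then for all $k\ge0$
\[
\sup_{0<\tau<1}\int w_k^2\,dx+\int_0^1[w_k]^p\,d\tau\le\gamma\Big(\frac H\delta\Big)^2|A_k|.
\]
\end{lemma}

\begin{proof}
Write $w=w_k$, fix $\tau$, and consider a pair with $W=w(x)-w(y)>0$. Then $(x,\tau)\in Q_{3\delta/4}$, so $w(x)=u(x)-\psi(x)-k$. Besides, $w(y)\ge u(y)-R-\psi(y)-k$ with $R=(u(y)-H)_+$. Hence
\[
u(x)-u(y)\ge W-D-R,\qquad\text{where }D=H\min\{1,\,4|x-y|/\delta\}.
\]
The power $p-1$ is subadditive, so $J(W-Z)\ge W^{p-1}-2Z^{p-1}$ for all $Z\ge0$ (consider $Z\le W$ and $Z>W$). Taking $Z=D+R$ and using Young's inequality and $W\le w(x)$, we get
\[
J\big(u(x)-u(y)\big)W\ge\tfrac12W^p-\gamma D^p-2R^{p-1}w(x).
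\]
If $R>0$, then $|y|\ge1-\delta/2$, while $|x|<1-3\delta/4$; thus $|x-y|\ge\delta|y|/4$. Since $R\le u_+(y)$, \eqref{sym} and $(K_2)$ give
\[
\E_\tau(u,w)\ge\frac{C_1}2[w]^p-\frac{\gamma H^p}{\delta^{ps}}\,|\{w(\cdot,\tau)>0\}|-\frac{\gamma_1\Theta_+}{\delta^{N+ps}}\int w\,dx.
\]
On the other hand, Proposition \ref{chain} with $\phi=(\min\{z,H\}-\psi-k)_+$ yields
\[
\frac12\frac d{d\tau}\int w^2\,dx+\E_\tau(u,w)=-\int\psi_\tau w\,dx\le\Big(\frac{4H}\delta-\frac{\gamma_1\Theta_+}{\delta^{N+ps}}\Big)\int w\,dx.
\]
The tail terms cancel. We integrate in time and conclude by $w\le H$, $H^p\le H^2$ and $ps<2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lr}]
Set
\[
a=(N+ps)\max\Big\{1,\frac2{\lambda_r}\Big\},\qquad M=\sup_{0<\delta\le1/2}\Big(\delta^a\sup_{Q_\delta}u_+\Big),\qquad I=\int_0^1\int_{B_1}u_+^r\,dx\,d\tau.
\]
By local boundedness $M<\infty$, and $\sup_{Q_{1/2}}u\le2^aM$. So it suffices to show that $M>(2+8\gamma_1)P_+$ implies $M\le\gamma I^{ps/\lambda_r}$.

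Choose $\delta$ such that $S=\sup_{Q_\delta}u_+$ satisfies $\delta^aS>M/2$, and let $H=2^{a+1}S$. Then $H\ge1$ and
\[
u\le(\delta/2)^{-a}M\le H\ \text{ in }Q_{\delta/2},\qquad\psi\le\gamma_1\delta^{-a}P_+\le S/4\ \text{ in }Q_\delta.
\]
By the first inequality, Lemma \ref{energy} applies. By the second one, the function
\[
Y(k)=\int_0^1\int w_k\,dx\,d\tau=\int_k^\infty|A_\kappa|\,d\kappa
\]
is positive in $[0,S/2]$. It is Lipschitz, with $Y'(k)=-|A_k|$ a.e. Let $q=p+2\beta$. By H\"older's inequality, \eqref{sob} and Lemma \ref{energy},
\[
Y(k)^q\le|A_k|^{q-1}\int_0^1\int w_k^q\,dx\,d\tau\le\gamma\Big(\frac S\delta\Big)^{2+2\beta}\big(-Y'(k)\big)^{q+\beta}.
\]
Equivalently,
\[
-\frac d{dk}Y^{\frac\beta{q+\beta}}\ge\frac1\gamma\Big(\frac\delta S\Big)^{\frac{2+2\beta}{q+\beta}}\quad\text{a.e.\ in }(0,S/2).
\]
We integrate over $(S/4,S/2)$, raise to the power $q+\beta$, and then use Chebyshev's inequality:
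\[
\delta^{2+2\beta}S^{p-2+\beta}\le\gamma\,Y(S/4)^\beta\le\gamma\big(H|A_{S/4}|\big)^\beta\le\gamma\big(S^{1-r}I\big)^\beta.
\]
Since $p-2+r\beta=\lambda_r/N>0$, this reads $\delta^{2(N+ps)/\lambda_r}S\le\gamma I^{ps/\lambda_r}$. By the choice of $a$, we conclude that $M<2\delta^aS\le\gamma I^{ps/\lambda_r}$.
\end{proof}

As in \cite{CCI}, the constant obtained blows up as $\lambda_r\to0$.

\section{$L^1$-$L^1$ and $L^1$-$L^\infty$ estimates}\label{sec4}

Here $u$ is a normalized solution, non-negative in $B_4\times[0,1]$. We fix
\[
\xi(x)=\min\{1,(2-|x|)_+\},\qquad n=\frac{N+2}{2-p},\qquad\theta=1-\frac1n,
\]
and we record that
\begin{equation}\label{exp}
n\ge N+ps,\qquad p-1+\frac2n\le\theta,\qquad X^n-Z^n\le n(X^n)^\theta(X-Z)\quad\text{for }X\ge Z\ge0.
\end{equation}
The loss of mass is controlled by a test function which decreases with $u$.

\begin{lemma}\label{lemloss}
For all $0\le\tau_1\le\tau_2\le1$,
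\[
\int_{B_1}u(x,\tau_1)\,dx\le\gamma\int_{B_2}u(x,\tau_2)\,dx+\gamma P_-.
\]
\end{lemma}

\begin{proof}
We apply Proposition \ref{chain} with
\[
\phi(x,z)=\big(\xi(x)-h(z)\big)_+^n,\qquad h(z)=\tfrac12\big(1-(1+z_+)^{-1/n}\big)\in\big[0,\tfrac12\big).
\]
The function $\phi$ is non-increasing in $z$, takes values in $[0,1]$, and is at least $2^{-n}$ for $x\in B_1$. Hence $u\varphi\le\Phi(x,u)\le u$ in $B_2$, and
\begin{equation}\label{mass}
2^{-n}\int_{B_1}u\,dx\le E\le\int_{B_2}u\,dx,\qquad E'=-\E_\tau(u,\varphi).
\end{equation}
By \eqref{sym}, to bound $\E_\tau(u,\varphi)$ from above we need only consider the pairs with
\[
\varphi(x)>\varphi(y),\qquad u(x)>u(y).
\]
Let $f=(\xi-h(u))_+$, so that $\varphi=f^n$. For such a pair $f(x)>0$. Thus $x\in B_2$ and $f(x)+h(u(x))=\xi(x)$, while $f(y)+h(u(y))\ge\xi(y)$. Subtracting,
\[
\big[f(x)-f(y)\big]+\big[h(u(x))-h(u(y))\big]\le\xi(x)-\xi(y)\le D:=\min\{1,|x-y|\}.
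\]
Both brackets are non-negative, so each is at most $D$. The first one gives $\varphi(x)-\varphi(y)\le n\varphi(x)^\theta D$. Since $h$ is concave in $[0,\infty)$, the second one gives $h'(u(x))(u(x)-u_+(y))\le D$, that is,
\[
u(x)-u(y)\le2n(1+u(x))^{1+\frac1n}D+u_-(y).
\]
Now $(1+1/n)(p-1)\le\theta$ by \eqref{exp}, and $[(1+u)\varphi]^\theta\le1+\Phi(x,u)$. Therefore
\[
\big(u(x)-u(y)\big)^{p-1}\big(\varphi(x)-\varphi(y)\big)\le\gamma\big(1+\Phi(x,u(x))\big)D^p+n\,u_-^{p-1}(y).
\]
We integrate against $K$. We have $\int D^pK\,dy\le\gamma$, and $u_-(y)>0$ forces $|y|\ge4$, hence $|x-y|\ge|y|/2$. So
\[
-E'\le\gamma(E+1+\Theta_-).
\]
Gronwall's lemma gives $E(\tau_1)\le\gamma E(\tau_2)+\gamma P_-$, and we conclude by \eqref{mass}.
\end{proof}

The gain of mass is controlled by a test function which increases with $u$.

\begin{lemma}\label{lemgain}
There exists a number $L$, with $0<L\le\gamma P_+$, such that for all $0\le\tau_1\le\tau_2\le1$
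\[
\int_{B_1}\big(u(x,\tau_2)-L\big)_+\,dx\le\int_{B_2}u(x,\tau_1)\,dx+\gamma.
\]
\end{lemma}

\begin{proof}
Let $\ell:[0,1]\to[1,\infty)$ be an increasing Lipschitz function, to be chosen. The constants below do not depend on it. We apply Proposition \ref{chain} with
\[
\phi(x,\tau,z)=g\Big(\frac{z\,\xi^n(x)}{\ell(\tau)}\Big),\qquad g(v)=\min\{1,(v-1)_+\}^n.
\]
Set $v=u\xi^n/\ell$ in $\R^N$ and $b=\ell\xi^{-n}\ge1$ in $B_2$. Then $\varphi=g(v)$ and, in $B_2$, $v=u/b$ and $\Phi=bG(v)$, where $G(v)=\int_0^vg$. From $(v-2)_+\le G(v)\le(v-1)g(v)\le v_+$ we obtain
\begin{equation}\label{ent}
(u-2b)_+\le\Phi\le u,\qquad\Phi_\tau=b_\tau\big(G(v)-vg(v)\big)\le-\ell'\xi^{-n}\varphi\qquad\text{in }B_2.
\end{equation}
Note that $\xi^{-n}\varphi\le u$ is integrable in $B_2$.

By \eqref{sym}, to bound $-\E_\tau(u,\varphi)$ from above we need only integrate
\[
F(x,y)=\big(u(y)-u(x)\big)^{p-1}\big(\varphi(x)-\varphi(y)\big)K(x,y,\tau)
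\]
over the pairs with $\varphi(x)>\varphi(y)$ and $u(y)>u(x)$. For these pairs $x\in B_2$, $v(x)>v(y)$, and $v(y)<2$. We fix $x$ and split the corresponding $y$'s into two sets.
\begin{itemize}[leftmargin=1cm]
\item[$(a)$] If $|x-y|<\xi(x)/2$, then $\xi(y)>\xi(x)/2$ and
\[
\big[v(x)-v(y)\big]+\frac{u(y)-u(x)}{b(x)}=v(y)\Big[\frac{\xi^n(x)}{\xi^n(y)}-1\Big]\le\gamma\frac{|x-y|}{\xi(x)}.
\]
Again both terms on the left are positive, so each of them obeys this bound. Since $\varphi(x)-\varphi(y)\le n\varphi(x)^\theta(v(x)-v(y))$, we get
\[
F(x,y)\le\gamma\,b(x)^{p-1}\varphi(x)^\theta\xi(x)^{-p}|x-y|^{p-N-ps}.
\]
By $\xi^{-ps}\le b^{2/n}$ and \eqref{exp}, the integral of $F$ over these $y$'s is at most
\[
\gamma\,b^{p-1}\xi^{-ps}\varphi^\theta\le\gamma(b\varphi)^\theta\le\gamma\big(1+\ell\xi^{-n}\varphi\big),
\]
all functions being evaluated at $x$.
\item[$(b)$] If $|x-y|\ge\xi(x)/2$, then $1+|y|\le3+|x-y|\le7|x-y|/\xi(x)$. Since $n\ge N+ps$,
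\[
F(x,y)\le\gamma\,\xi(x)^{-n}\varphi(x)\frac{u_+^{p-1}(y)}{(1+|y|)^{N+ps}}.
\]
For $y\in B_1$, the inequality $v(y)<2$ means $u(y)<2\ell$. As $\ell^{p-1}\le\ell$, the integral of $F$ over these $y$'s is at most $\gamma(\ell+\Theta_+)\xi^{-n}\varphi$.
\end{itemize}
Together with \eqref{ent}, these bounds give a constant $\gamma_2>0$, depending on the data, such that
\[
E'\le\gamma+\big[\gamma_2(\ell+\Theta_+)-\ell'\big]\int_{B_2}\xi^{-n}\varphi\,dx.
\]
Let $\ell$ solve $\ell'=\gamma_2(\ell+\Theta_+)$ with $\ell(0)=1$. Then $E(\tau_2)\le E(\tau_1)+\gamma$, and $L=2\ell(1)$ satisfies $L\le2e^{\gamma_2}(1+\gamma_2)P_+$. Since $2b\le L$ in $B_1$, we conclude by \eqref{ent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{l1}]
Lemmas \ref{lemloss} and \ref{lemgain} give \eqref{loss} and \eqref{gain}. Given $\tau,\sigma\in(0,1)$, use the first lemma if $\tau\le\sigma$ and the second one if $\tau>\sigma$. This yields
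\begin{equation}\label{both}
\sup_{0<\tau<1}\int_{B_1}\big(u(x,\tau)-L\big)_+\,dx\le\gamma\inf_{0<\sigma<1}\int_{B_2}u(x,\sigma)\,dx+\gamma P_-.
\end{equation}
Since $u\le(u-L)_++L$ and $L\le\gamma P_+$, \eqref{harnack} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linf}]
Apply Theorem \ref{lr} with $r=1$ to the solution $u-L$, whose positive part does not exceed $u_+$. By \eqref{both},
\[
\sup_{B_{1/2}\times(1/2,1)}u\le L+\gamma\Big[\inf_{0<\sigma<1}\int_{B_2}u(x,\sigma)\,dx+P_-\Big]^{\frac{ps}{\lambda_1}}+\gamma P_+.
\]
As $L\le\gamma P_+$, this is the claim.
\end{proof}

\begin{remark}\label{example}
The term $P_+$ cannot be removed from \eqref{harnack}. Let $\Omega=B_4$, $T=2$ and $U=B_6\setminus B_5$. Set $K=1$ in $(\Omega\times U)\cup(U\times\Omega)$ and $K=|x-y|^{-N-ps}$ elsewhere. Then $(K_1)$, $(K_2)$ hold with $C_1=1$, $C_2=10^{N+ps}$. For $c>0$ define in $\R^N\times(0,T)$
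\[
u(x,\tau)=m\tau+c\,\chi_U(x),\qquad m=2|U|c^{p-1}.
\]
For all $v\in W^{s,p}_0(\Omega)$ we have $\E_\tau(u,v)=2|U|J(-c)\int v\,dx=-m\int v\,dx$. So $u$ is a bounded, globally non-negative solution of \eqref{eq}. With $x_0=0$ and $\rho=t=1$,
\[
\sup_{0<\tau<1}\int_{B_1}u\,dx=m|B_1|,\qquad\inf_{0<\tau<1}\int_{B_2}u\,dx=0,\qquad P_-=\widehat P_-=1.
\]
The inequality stated in \cite[Theorem 1.2]{CCI} would give $m|B_1|\le2\gamma$, which fails for large $c$. Moreover $P_+\le\gamma(1+m)$, so the first power of $P_+$ cannot be lowered, either in \eqref{harnack} or in Theorem \ref{linf}.
\end{remark}

\section{Decay estimates}\label{sec5}

\begin{proof}[Proof of Theorem \ref{dec}]
We work on the time interval $(t,T_*)$. There $P_-=1$ and, by continuity of $u$ with values in $L^2(B_{2\rho}(x_0))$, the mass in $B_{2\rho}(x_0)$ tends to $0$ as $\tau\to T_*$. The first estimate is \eqref{loss} in the limit $\tau_1\to t$, $\tau_2\to T_*$. For the second one, the infimum in Theorem \ref{linf} vanishes, so the required bound holds in $B_{\rho/2}(x_0)\times((t+T_*)/2,T_*)$. By the same continuity, it extends to the time $(t+T_*)/2$.
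\end{proof}

\appendix

\section{Time mollifications}\label{app}

\begin{proof}[Proof of Proposition \ref{chain}]
The space $V=W^{s,p}_0(B_2)$ is separable and reflexive, and its norm is equivalent to that of $W^{s,p}(B_3)$. For $v\in V$, split $\E_\tau(u,v)$ into the integral over $B_3\times B_3$ and twice the integral over $B_2\times B_3^c$, where $|x-y|\ge|y|/3$. By H\"older's inequality, both converge absolutely and
\[
|\E_\tau(u,v)|\le\gamma\Big(\|u(\cdot,\tau)\|_{W^{s,p}(B_3)}^{p-1}+\Theta_+(\tau)+\Theta_-(\tau)\Big)\|v\|_V.
\]
So $\mathcal F(\tau)=\E_\tau(u,\cdot)$ belongs to $L^{p'}(0,1+\eps_0,V^*)$ for some $\eps_0>0$. For $0<\eps<\eps_0$ consider the Steklov averages
\[
u_\eps(\cdot,\tau)=\frac1\eps\int_\tau^{\tau+\eps}u(\cdot,\sigma)\,d\sigma\ \text{ in }B_3,\qquad\mathcal F_\eps(\tau)=\frac1\eps\int_\tau^{\tau+\eps}\mathcal F(\sigma)\,d\sigma.
\]
As $\eps\to0$, we have $u_\eps\to u$ in $C([0,1],L^2(B_3))\cap L^p(0,1,W^{s,p}(B_3))$ and $\mathcal F_\eps\to\mathcal F$ in $L^{p'}(0,1,V^*)$. Definition \ref{lws} on $(\tau,\tau+\eps)$, with a test function independent of time, gives
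\begin{equation}\label{stek}
\int_{B_2}\partial_\tau u_\eps(x,\tau)\,v(x)\,dx=-\langle\mathcal F_\eps(\tau),v\rangle\qquad\text{for all }\tau\in[0,1],\ v\in V\cap L^2(B_2).
\end{equation}

Let $\varphi_\eps=\phi(x,\tau,u_\eps)$, extended by zero. By \eqref{lip}, for $x,y\in B_3$,
\[
|\varphi_\eps(x)|\le2\Lambda(1+|u_\eps(x)|),\qquad|\varphi_\eps(x)-\varphi_\eps(y)|\le\Lambda|u_\eps(x)-u_\eps(y)|+\Lambda(1+|u_\eps(x)|)|x-y|.
\]
Hence $\varphi_\eps(\cdot,\tau)\in V\cap L^2(B_2)$, and $(\varphi_\eps)$ is bounded in $L^p(0,1,V)$. Since $\varphi_\eps\to\varphi$ in $L^2(B_2\times(0,1))$, it follows that $\varphi_\eps\rightharpoonup\varphi$ in $L^p(0,1,V)$.

For a.e.\ $x$ the function $u_\eps(x,\cdot)$ is absolutely continuous. Also, $\Phi$ is locally Lipschitz and $\Phi_z=\phi$ is continuous. So the ordinary chain rule and \eqref{stek} with $v=\varphi_\eps(\cdot,\tau)$ give, for $0\le\tau_1\le\tau_2\le1$,
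\[
\int_{B_2}\Phi(x,\tau,u_\eps)\,dx\Big|_{\tau_1}^{\tau_2}=\int_{\tau_1}^{\tau_2}\int_{B_2}\Phi_\tau(x,\tau,u_\eps)\,dx\,d\tau-\int_{\tau_1}^{\tau_2}\langle\mathcal F_\eps,\varphi_\eps\rangle\,d\tau.
\]
Let $\eps\to0$. The last term pairs a strongly and a weakly convergent family, so it converges. The other terms converge too, because the increments of $\Phi$ and of $\Phi_\tau=\int_0^z\phi_\tau$ between $z$ and $z'$ are at most $2\Lambda(1+|z|+|z'|)|z-z'|$. The limit identity is the integrated form of the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCV} L.\ Caffarelli, C.H.\ Chan, A.\ Vasseur, Regularity theory for parabolic nonlinear integral operators, {\em J.\ Amer.\ Math.\ Soc.} {\bf 24} (2011), 849--869.

\bibitem{CCI} F.M.\ Cassanello, S.\ Ciani, A.\ Iannizzotto, Integral Harnack estimates and the rate of extinction of singular fractional diffusion, arXiv:2602.07647 (2026).

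\bibitem{CDS} F.M.\ Cassanello, F.\ De Filippis, C.\ Stanko, Integral Harnack inequality and expansion of positivity for fractional porous medium equation, arXiv:2609.18809 (2026).

\bibitem{DGV} E.\ DiBenedetto, U.\ Gianazza, V.\ Vespri, {\em Harnack's inequality for degenerate and singular parabolic equations}, Springer, New York, 2012.

\bibitem{DH} E.\ DiBenedetto, M.A.\ Herrero, Non-negative solutions of the evolution $p$-Laplacian equation. Initial traces and Cauchy problem when $1<p<2$, {\em Arch.\ Rational Mech.\ Anal.} {\bf 111} (1990), 225--290.

\bibitem{DPV} E.\ Di Nezza, G.\ Palatucci, E.\ Valdinoci, Hitchhiker's guide to the fractional Sobolev spaces, {\em Bull.\ Sci.\ Math.} {\bf 136} (2012), 521--573.

\bibitem{HP} M.A.\ Herrero, M.\ Pierre, The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$, {\em Trans.\ Amer.\ Math.\ Soc.} {\bf 291} (1985), 145--158.

\bibitem{KW} M.\ Kassmann, M.\ Weidner, The parabolic Harnack inequality for nonlocal equations, arXiv:2303.05975 (2023).

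\bibitem{LU} O.A.\ Ladyzhenskaya, N.N.\ Ural'tseva, {\em Linear and quasilinear elliptic equations}, Academic Press, New York, 1968.

\bibitem{L} N.\ Liao, On the modulus of continuity of solutions to nonlocal parabolic equations, arXiv:2401.01816 (2024).

\bibitem{SSY} M.\ Savchenko, I.\ Skrypnik, Y.\ Yevgenieva, Harnack-type inequalities for nonlocal parabolic equations in the upper fast-diffusion range, arXiv:2610.29553 (2026).

\bibitem{SZ} B.\ Shang, C.\ Zhang, Integral Harnack-type estimates and the rate of extinction for nonlocal doubly nonlinear parabolic equations, arXiv:2610.41329 (2026).

\bibitem{T} P.\ Tilli, Remarks on the H\"older continuity of solutions to elliptic equations in divergence form, {\em Calc.\ Var.\ Partial Differential Equations} {\bf 25} (2006), 395--401.

\end{thebibliography}

\end{document}
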